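# Neural Quantum States Give NMR Spectra in Polynomial Time at Any Bandwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

The nuclear magnetic resonance (NMR) spectrum of $N$ coupled spins is governed by dynamics in an exponentially large space. Neural quantum states have recently reproduced such spectra numerically for connected groups of up to seven spins, with no guarantee beyond them. We prove a guarantee for every molecule with a bounded number of couplings per spin and a finite transverse relaxation time $T_2$. Its high-temperature spectrum is obtained to accuracy $\varepsilon$ as a weighted average over trajectories of restricted Boltzmann machines, with a bounded mean number of hidden units per spin. For couplings of size $J$ and a common $T_2$, the cost is $\varepsilon^{-O(1+JT_2)}$ operations. It does not depend on $N$, on the chemical-shift bandwidth, or on the longitudinal relaxation time $T_1$, which may be infinite. Earlier polynomial bounds valid at all times require relaxation above a threshold, or damping along every axis. The proof extrapolates from stronger relaxation, using an exact change of frame in which dephasing also damps longitudinal spin order.

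## I. Introduction

A chemist tests a proposed structure by comparing its predicted NMR spectrum with the measured one. Electronic-structure theory supplies the chemical shifts and scalar couplings. Converting them into a spectrum is a quantum many-body problem, whose direct solution grows exponentially with the number of spins.

Several approximations avoid this growth in practice. Restricted state spaces omit high-order correlations [1], and their error analysis rests on estimates of how relaxation drains those correlations [2]. Cluster solvers perform well in numerical tests [3]. Mummaneni and Xing [4] introduced neural quantum states (NQS) to the problem. They propagated restricted Boltzmann machines (RBMs) for molecules with two to five protons, and for sucrose, whose largest connected group has seven. An interaction frame reduced their step counts by about an order of magnitude. They left open whether RBMs suffice for large connected networks, and whether relaxation lowers the cost.

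Rigorous results cover other parts of the problem. Without relaxation, cluster expansions are polynomial in $1/\varepsilon$, but the degree grows exponentially with time [5]. Above a noise threshold, percolation and Markov-chain samplers are efficient [6–8], and weight truncation converges at all times [9]. The strongest result for weak noise is due to Angrisani, Puig, Teng and Holmes [10], following work on circuits [11]. Their runtime is polynomial with degree $O(1+h/\gamma)$, where $h$ bounds the Hamiltonian coefficients and $\gamma$ is the slowest local decay rate. They explicitly exclude single-axis dephasing.

In NMR, $h$ includes the chemical shifts, and $\gamma$ is set by $T_1$. Yet linewidths are set by $T_2$, and large molecules typically have $T_1\gg T_2$. As $T_1\to\infty$, the noise leaves all $2^N$ products of longitudinal spin operators undamped, so arguments based on damping high-weight operators no longer apply.

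In this work we show that transverse relaxation alone, at any positive rate, makes the spectrum computable in polynomial time. The bound is uniform in the shifts, and the computation uses only RBM states of linear size. All results are analytic. We report no simulations.

## II. Theoretical Model

### A. From FID to Spectrum

Consider $N$ spins-$\frac12$ on a coupling graph of maximum degree $d$. In the rotating frame,

$$
H=H_0+\sum_{e=\{i,j\}}K_e\,\mathbf I_i\cdot\mathbf I_j,\qquad H_0=\sum_i\omega_iI_{z,i},
$$

where $K_e=2\pi J_{ij}\neq0$ and the offsets $\omega_i$ are arbitrary.

Operators carry the inner product $\langle x,y\rangle=2^{-N}\operatorname{tr}x^\dagger y$. Let $W_i$ project onto product operators with a transverse factor on spin $i$, and let $G_i$ project onto those with a factor $I_{z,i}$. Put $W=\sum_iW_i$. With rates $R_{1,i}=1/T_{1,i}\ge0$ and $R_{2,i}=1/T_{2,i}>0$, the generator is

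$$
\mathcal L=-i[H,\cdot\,]-\sum_i\bigl(R_{2,i}W_i+R_{1,i}G_i\bigr).\tag{1}
$$

The two scales in our bounds are

$$
R=\min_iR_{2,i},\qquad K=\max\{|K_e|,R_{1,i},R_{2,i}\}.
$$

Neither contains the shifts. We call a map $\mathcal M$ *dissipative* if $\operatorname{Re}\mathcal M=(\mathcal M+\mathcal M^\dagger)/2\le0$. Then $e^{t\mathcal M}$ is a contraction for $t\ge0$.

At high temperature, the normalized free induction decay (FID) and the spectrum are

$$
S(t)=\frac4N\bigl\langle I_-^{\rm tot},e^{t\mathcal L}I_x^{\rm tot}\bigr\rangle,\qquad S(\omega)=\int_0^\infty S(t)e^{-i\omega t}\,dt .
$$

The generator conserves coherence order, so $S(t)=\frac2N\langle I_-^{\rm tot},e^{t\mathcal L}I_-^{\rm tot}\rangle$. Operators of order $-1$ have $W\ge1$. Hence

$$
|S(t)|\le e^{-Rt}.\tag{2}
$$

Reference [4] mimics transverse decay by a window $e^{-\lambda t}$. Equation (1) with $R_{1,i}=0$ and $R_{2,i}=\lambda$ gives exactly that window in the weak-coupling limit. In general it damps a coherence with $k$ transverse spins at rate $k\lambda$. Our theorem needs this physical relaxation and does not cover a closed system with a window alone.

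We treat a wider class of signals. Let $O=\sum_{i\in\mathcal S}O_i$ and $O'=\sum_{j\in\mathcal S'}O'_j$, with $|\mathcal S'|\le|\mathcal S|$. Each summand is a traceless Hermitian one-spin operator of norm at most one. Define

$$
F(t)=|\mathcal S|^{-1}\langle O',e^{t\mathcal L}O\rangle .
$$

The real and imaginary parts of $S(t)$ have this form.

### B. Dressed-Frame Propagation

Let $\theta>0$ be a sufficiently small constant depending only on $d$. Throughout, $c$ denotes constants that depend only on $d$, while $C$ may also depend on $\theta$.

We first study $\mathcal L-\zeta W$ with added dephasing $\zeta\ge K/\theta^2$. Until Sec. IV D we use units with $\zeta=1$, so all $|K_e|$, $R_{1,i}$ and $R_{2,i}$ are at most $\theta^2$. Write

$$
\mathcal L-W=\mathcal L_0+\sum_e(V_e+Z_e)+\sum_i\Gamma_i,\qquad \mathcal L_0=-W-i\Omega,\qquad \Omega=[H_0,\cdot\,].
$$

Here $V_e=-i[h_e,\cdot\,]$ is the flip-flop term, with $h_e=\frac{K_e}2(I_{+,i}I_{-,j}+\text{h.c.})$. The others are $Z_e=-iK_e[I_{z,i}I_{z,j},\cdot\,]$ and $\Gamma_i=-R_{2,i}W_i-R_{1,i}G_i$.

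For an edge $f=\{i,j\}$, set $\Delta_f=\omega_i-\omega_j$, $\mu_f=\sqrt{4+\Delta_f^2}$, and

$$
A_f=A_f^{\rm h}+A_f^{\rm a},\qquad A_f^{\rm h}=\frac{[W,V_f]}{\mu_f^2},\qquad A_f^{\rm a}=-\frac{i[\Omega,V_f]}{\mu_f^2}.
$$

Both parts act on the two spins of $f$. The first is Hermitian and the second anti-Hermitian.

In the basis $|s\rangle\langle s'|$ of spin configurations, each entry of $V_f$ changes $W$ by some $q\in\{0,\pm2\}$ and changes $\Omega$ by $\pm\Delta_f$. In $A_f$ that entry is multiplied by $(q\mp i\Delta_f)/\mu_f^2$. Therefore

$$
U_f:=V_f+[\mathcal L_0,A_f]
$$

consists of the $q=0$ entries of $V_f$, multiplied by $4/\mu_f^2$. It is anti-Hermitian.

Number the edges $1,\dots,M$ in order of **decreasing** $\mu_f$, and define

$$
\mathcal T=e^{A_1}\cdots e^{A_M},\qquad \mathcal L'=\mathcal T^{-1}(\mathcal L-W)\mathcal T .
$$

This is a dissipative Schrieffer–Wolff transformation [12], kept to all orders. The ordering of the edges is what makes our bounds uniform in the shifts.

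Put $\mathrm{ad}_f\mathcal M=[\mathcal M,A_f]$, so that conjugation by $e^{A_f}$ is $e^{\mathrm{ad}_f}$. Step $f$ replaces $\mathcal L_0+\sum_{e\ge f}V_e$ by $\mathcal L_0+\sum_{e>f}V_e$ plus

$$
U_f+\sum_{r\ge1}\frac{\mathrm{ad}_f^{\,r}(rV_f+U_f)}{(r+1)!}+\sum_{e>f}\sum_{r\ge1}\frac{\mathrm{ad}_f^{\,r}V_e}{r!}.\tag{3}
$$

The expression (3) is then conjugated by all later steps. The maps $Z_e$ and $\Gamma_i$ are conjugated by every step.

Expanding the exponentials writes $\mathcal L'-\mathcal L_0$ as a sum of *terms*. Each is a nested commutator, with coefficient at most one, that starts from one of the following seeds:

- $U_f$, to which we assign order 1;
- $Z_e$, $\Gamma_i$, or $[V_e,A_f]$ with $e\ge f$, to which we assign order 2.

Each further commutator raises the order by one. Every term is *balanced*: it preserves Hermiticity, annihilates the identity, and has traceless output.

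### C. Moves and Labels

A *move* either exchanges the two spins of an edge $e$ or flips one spin $i$. Give the moves the weights

$$
\eta_e=|K_e|/\mu_e,\qquad \eta_i=\sqrt{R_{1,i}},
$$

all of which are at most $\theta$.

A *label* $X$ is a set of moves connected through shared spins. It involves $n_X\le|X|+1$ spins. By bounded degree, at most $c^k$ labels of size $k$ involve a given spin. The label of a term is the set of its edge and site indices; a term for which this set is disconnected vanishes. Collecting terms by label gives

$$
\mathcal L'=\mathcal L_0+\sum_X\mathcal M_X .
$$

List the moves of $X$ so that $\eta_1\ge\dots\ge\eta_k$, and put $\eta_0=1$. Let $\Pi_j$ dephase the spins of $X$ completely and then replace their configuration by a uniformly random one reachable through the first $j$ moves. The maps $\Pi_0\ge\dots\ge\Pi_k$ are orthogonal projectors and unital channels. Define

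$$
\mathcal Q_X=\sum_{j=0}^k\eta_j^2\Pi_j,\qquad \kappa_X=\sum_{j=0}^k\eta_j^2,\qquad D_X=\kappa_X-\mathcal Q_X\ge0 .
$$

For a one-move label $\{m\}$, put $G_m=\Pi_0-\Pi_1$. This agrees with $G_i$ above. For an edge, $G_e$ projects onto $I_{z,i}-I_{z,j}$, tensored with arbitrary operators elsewhere. Finally, let

$$
D=W+\sum_m\eta_m^2G_m ,
$$

where the sum runs over all moves.

## III. Computational Methods

### A. Neural Quantum State Representation

We use the complex RBM of Refs. [4, 13],

$$
\psi(s)=e^{\sum_ia_is_i}\prod_j2\cosh\Bigl(b_j+\sum_iw_{ji}s_i\Bigr),\qquad s_i=\pm1 .
$$

Our trajectories are tensor products of small blocks. The following elementary form of RBM universality [14] applies to each block.

**Lemma 1.** *Up to normalization, every state of $n$ spins is an RBM with fewer than $2^n$ hidden units.*

*Proof.* With $w_i=2^i$, the numbers $y(s)=e^{2w\cdot s}$ are distinct. Interpolate $\psi(s)=p(y(s))$ by a polynomial of degree less than $2^n$, and factor $p$. A root at zero gives a visible bias. A root $-e^{-2b}$ gives the factor $e^{w\cdot s-b}\,2\cosh(b+w\cdot s)$. ∎

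Free precession only shifts the visible biases, as observed in Ref. [4].

### B. Extrapolation in the Relaxation Rate

We recover weak relaxation from strong relaxation. The idea comes from zero-noise extrapolation [15] and from analytic continuation in approximate counting [5, 16]. We need an explicit bound on the weights.

**Lemma 2.** *Let $0<a\le b$ and $0<\delta\le\frac12$. Put $n=\lceil(b/a)\log_2(1/\delta)\rceil$ and $z_k=b(1+k/n)$ for $1\le k\le n$. There are explicit real weights $v_k$, with $\sum_k|v_k|\le\delta^{-11b/a}$, such that*

$$
\Bigl|g(0)-\sum_kv_kg(z_k)\Bigr|\le\delta\sup_{\operatorname{Re}z\ge-a}|g(z)|
$$

*for every entire function $g$ bounded on that half-plane.*

*Proof.* Let $B(z)=\prod_k(z-z_k)/(z+z_k+2a)$. It has modulus one on $\operatorname{Re}z=-a$, and $|B(0)|\le(1+a/b)^{-n}\le\delta$.

Integrate $2a\,g(z)/[z(z+2a)B(z)]$ along that line and close the contour to the right. On the line, $|z(z+2a)|=a^2+(\operatorname{Im}z)^2$, so the sum of the residues has modulus at most $\sup|g|$. Multiplying by $B(0)$ gives the error bound, with

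$$
v_k=-\frac{2aB(0)}{z_k(z_k+2a)B'(z_k)} .
$$

We have $|B'(z_k)|\ge(k-1)!\,(n-k)!/[6b(6n)^{n-1}]$ and $2a/[z_k(z_k+2a)]\le2/(3b)$. Hence

$$
\sum_k|v_k|\le4\cdot12^{n-1}n^n/n!\le33^n\le\delta^{-11b/a}.\qquad∎
$$

### C. Implementation

Our sampler needs a generator made of random jumps. A coherent coupling does not have this form, since a unitary is not a nontrivial mixture of channels. We therefore add auxiliary noise in the dressed frame:

$$
\mathcal L'_\nu=\mathcal L'-\nu\mathcal E,\qquad \mathcal E=W+\sum_X\theta^{|X|/2}D_X .
$$

Rearranging gives

$$
\mathcal L'_\nu=-i\Omega-(1+\nu)W+\sum_X\lambda_X(\mathcal N_X-1),\tag{4}
$$

$$
\lambda_X=\nu\theta^{|X|/2}\kappa_X,\qquad \mathcal N_X=\frac{\nu\theta^{|X|/2}\mathcal Q_X+\mathcal M_X}{\lambda_X}.
$$

Proposition 5 shows that $\mathcal N_X$ is a unital channel for $\nu\ge\theta^{-2}$. The quantity to be sampled is

$$
\Phi(\nu)=|\mathcal S|^{-1}\bigl\langle\mathcal T^\dagger O',\,e^{t\mathcal L'_\nu}\mathcal T^{-1}O\bigr\rangle .
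$$

At $\nu=0$ this is exactly the signal of $\mathcal L-W$.

The dressed observables are sums of local pieces. Write each factor of $\mathcal T^{-1}$ as $1+(e^{-A_f}-1)$. The second part has norm $O(\theta)$ on operators and annihilates any operator that acts trivially on $f$. The same holds for $\mathcal T^\dagger$. Thus

$$
\mathcal T^{-1}O=\sum_XO_X,\qquad \mathcal T^\dagger O'=\sum_XO'_X,\qquad \|O_X\|_\infty,\ \|O'_X\|_\infty\le(c\theta)^{|X|-1}.\tag{5}
$$

Each label here consists of edges and one site move, which marks the original summand. All pieces are Hermitian and traceless, so pieces on disjoint spins are orthogonal. Both sums therefore have squared Hilbert–Schmidt norm at most $c|\mathcal S|$.

One trajectory runs as follows.

1. Draw a label $X_0$ from the first sum in (5) with probability $\theta^{|X_0|/2}/|\mathcal S|$. Prepare its spins in a uniformly random eigenvector of $O_{X_0}$, with eigenvalue $\xi$. Call these spins *active*.
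2. Measure each active spin along $z$ at Poisson rate $1+\nu$. Each label $X$ that meets the active set fires at rate $\lambda_X$. When it fires, activate its other spins in uniformly random basis states, and sample a Kraus operator of $\mathcal N_X$. Apply the precession between events in closed form.
3. At time $t$, let $n_t$ spins be active. Draw a label $Y$ meeting them with probability $\theta^{|Y|/2}/n_t$, and give its inactive spins random basis states. With $\psi$ the resulting state, output
$$
\xi\,n_t\,\theta^{-(|X_0|+|Y|)/2}\langle\psi|O'_Y|\psi\rangle .
$$

The probabilities in steps 1 and 3 sum to at most one. If no label is drawn, the output is zero.

We count operations on real numbers, with random access to the molecular parameters. Elementary functions and random numbers have unit cost. Exponentiating or diagonalizing an $m\times m$ matrix costs $O(m^3)$.

## IV. Results

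**Theorem.** *For each $d$ there is a constant $C$ with the following property. For any parameters in (1), any $t\ge0$ and any $0<\varepsilon\le\frac12$, a randomized algorithm estimates $F(t)$ with root-mean-square error at most $\varepsilon$. Its expected number of operations is at most*

$$
N_*^3\,(1+Kt)\,\varepsilon^{-CK/R},\qquad N_*=\min\{N,e^{CKt}\}.
$$

*The estimate is a weighted average over trajectories of RBM states. At any time, the expected number of hidden units in a trajectory is at most $CN$.*

**Corollary.** *The FID at any time can be estimated with root-mean-square error $\varepsilon$, and the spectrum at any frequency with root-mean-square error $\varepsilon/R$. The expected cost is at most $\varepsilon^{-CK/R}$, independently of $N$, of the offsets, and of how long the times $T_{1,i}$ are.*

### A. Size of the Dressed Couplings

For configurations $u\neq s$ of the spins of $X$, let $j$ be the least index such that the first $j$ moves connect them. Put $\beta(u,s)=\eta_j/\theta$, or zero if there is no such $j$. Put $\beta(s,s)=1$. Define

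$$
\|\mathcal M\|_X=\max_{s,s'}\sum_{u,u'}\frac{\bigl|\langle u|\mathcal M(|s\rangle\langle s'|)|u'\rangle\bigr|}{\beta(u,s)\,\beta(u',s')},\qquad \frac00:=0 .
$$

Since $\beta\le1$ and $\beta(u,s)\ge\min\{\beta(u,v),\beta(v,s)\}$, this norm is submultiplicative. It does not increase when $X$ is enlarged.

**Lemma 3.** *The terms of order $k$ with label $X$ have total norm at most $(c\theta)^k$. In particular, $\|\mathcal M_X\|_X\le(c\theta)^{|X|}$.*

*Proof.* Each column of $V_f$ has at most two entries, of modulus $|K_f|/2$. Each entry applies the move $f$ to the ket or to the bra. With the multipliers of Sec. II B,

$$
\|V_f\|_X\le\theta\mu_f,\qquad \|A_f\|_X\le\theta,\qquad \|A_f^{\rm h}\|_X\le2\theta/\mu_f,\qquad \|U_f\|_X\le2\theta .
$$

Directly from their entries, $\|Z_e\|_X\le\theta^2$ and $\|\Gamma_i\|_X\le\theta^2$.

It remains to bound the seed $[V_e,A_f]$, for which $\mu_e\le\mu_f$. Submultiplicativity gives $\|[V_e,A_f^{\rm h}]\|_X\le4\theta^2$.

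The map $A_f^{\rm a}$ is a commutator with an operator whose entries have modulus at most $\eta_f/2$. So $[V_e,A_f^{\rm a}]$ is also a commutator, and each of its entries changes only the ket or only the bra. Its column sums are at most

$$
|K_e|\eta_f=|K_eK_f|/\mu_f\le\theta^2\min\{\eta_e,\eta_f\}.
$$

Its norm is therefore at most $\theta^3$.

Each further commutator multiplies the norm by at most $2\theta$. The commutators occur in a fixed sequence, so a term is determined by its seed and by the multiplicity of each edge. A term of order $k$ has $|X|\le k$. Hence there are at most $c^k$ such terms with label $X$. ∎

**Lemma 4.** *Let $\mathcal M$ be a balanced map on the spins of $X$, and let $\gamma\ge8^{n_X}\theta^{-2}\|\mathcal M\|_X$ be positive. Then $(\gamma\mathcal Q_X+\mathcal M)/(\gamma\kappa_X)$ is a unital channel, and $\operatorname{Re}\mathcal M\le\gamma D_X$. Moreover,*

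$$
D_X\le c^{|X|}\Bigl(\sum_{i\text{ in }X}W_i+\sum_{m\in X}\eta_m^2G_m\Bigr),\tag{6}
$$

*where $i$ runs over the spins of $X$.*

*Proof.* Write $n=n_X$. The Choi matrix of $\mathcal M$ is Hermitian and has dimension $4^n$, with indices $(u,s)$. Its entries are bounded by $\|\mathcal M\|_X\,\beta(u,s)\beta(u',s')$. It is therefore at least $-4^n\|\mathcal M\|_X\operatorname{diag}(\beta^2)$.

The Choi matrix of $\mathcal Q_X$ is diagonal, with entries at least $2^{-n}\theta^2\beta(u,s)^2$. So $\gamma\mathcal Q_X+\mathcal M$ is completely positive. Because $\mathcal M$ is balanced, the normalized map is unital and trace preserving.

Unital channels contract the Hilbert–Schmidt norm. Hence $\gamma\mathcal Q_X+\operatorname{Re}\mathcal M\le\gamma\kappa_X$, which is the second claim.

For (6), note that $1-\Pi_0\le\sum_iW_i$ and that each $G_m$ commutes with $\Pi_0$. On the range of $\Pi_0$, the sum $\sum_{l\le j}G_l$ is half the Laplacian of the configuration graph generated by the first $j$ moves. A connected graph on $v$ vertices has Laplacian gap at least $4/v^2$ [17]. Thus

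$$
\Pi_0-\Pi_j\le4^n\sum_{l\le j}G_l .
$$

Multiply by $\eta_j^2$, use $\eta_j\le\eta_l$ for $l\le j$, and sum over $j$. ∎

### B. Effect of the Dressed Frame

Strong dephasing is known to turn flip-flops into classical exchange at second order [18]. We show that in the dressed frame this exchange obeys an operator inequality, with all higher orders included. This is an instance of hypocoercivity [19], in which coherent motion transfers damping to modes that the noise misses.

**Proposition 5.** *For small enough $\theta$, uniformly in $N$ and the offsets:*

*(a) $\operatorname{Re}\mathcal L'\le-D/2$;*

*(b) $|\Phi(\nu)|\le c$ for all complex $\nu$ with $\operatorname{Re}\nu\ge-\frac14$;*

*(c) every $\mathcal N_X$ is a unital channel for real $\nu\ge\theta^{-2}$.*

*Proof.* (a) Consider first the terms of order three or more. By Lemmas 3 and 4, their Hermitian part is at most

$$
\sum_X8^{n_X}\theta^{-2}(c\theta)^{\max\{3,|X|\}}D_X\le c\theta D .
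$$

The last step uses (6) and the bound $c^k$ on the number of labels.

Among the remaining contributions, $U_f$ and $Z_e$ are anti-Hermitian. We also have $\operatorname{Re}\mathcal L_0=-W$ and $\Gamma_i\le-\eta_i^2G_i$. The other terms of order two have the Hermitian parts

$$
\tfrac12[V_f+U_f,A_f^{\rm h}],\qquad [V_e,A_f^{\rm h}]\quad(e>f),\qquad [U_e,A_f^{\rm h}]\quad(e<f).
$$

Let $\mathcal M$ be one of these, with $e=f$ in the first case and with label $X=\{e,f\}$. In the ordinary operator norm,

$$
\|V_e\|\le|K_e|,\qquad \|U_e\|\le2\eta_e,\qquad \|A_f^{\rm h}\|\le2\eta_f/\mu_f .
$$

The edge ordering then gives $\|\mathcal M\|\le4\eta_e\eta_f\le4\theta\min\{\eta_e,\eta_f\}$.

Let $P=\Pi_0$ and $P'=\Pi_{|X|}$. Diagonal operators that are symmetric under an exchange commute with the corresponding flip-flop. So $\mathcal MP'=P'\mathcal M=0$, and

$$
\mathcal M-P\mathcal MP=(1-P)\mathcal M(1-P')+(P-P')\mathcal M(1-P).
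$$

For any operator $x$, it follows that

$$
|\langle x,(\mathcal M-P\mathcal MP)x\rangle|\le2\|\mathcal M\|\,\|(1-P)x\|\,\|(1-P')x\|\le4\theta\langle x,D_Xx\rangle .
$$

Summed over labels, these errors are at most $c\theta D$.

If $e\neq f$, then $P\mathcal MP=0$, because one exchange on each of two different edges leaves ket and bra different.

If $e=f$, restrict $W$ to the two spins. Then $WP=0$, $U_fP=0$ and $WV_fP=2V_fP$. The flip-flop rotates $I_{z,i}-I_{z,j}$ at angular frequency $K_f$, so $PV_f^2P=-K_f^2G_f$. Hence

$$
P\mathcal MP=\frac{PV_fWV_fP}{\mu_f^2}=-2\eta_f^2G_f .
$$

Collecting all contributions gives $\operatorname{Re}\mathcal L'\le-D+c\theta D\le-D/2$.

(b) By (6), $0\le\mathcal E\le W+c\sqrt\theta\,D\le2D$. Part (a) then makes $\mathcal L'_\nu$ dissipative for $\operatorname{Re}\nu\ge-\frac14$. The norm bounds following (5) give the claim.

(c) Apply Lemma 4 with $\gamma=\nu\theta^{|X|/2}$. Its hypothesis follows from Lemma 3 once $8^{n_X}(c\theta)^{|X|}\le\theta^{|X|/2}$, which holds for small $\theta$. ∎

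### C. Cost of a Trajectory

**Proposition 6.** *Let $\theta^{-2}\le\nu\le2\theta^{-2}$ and $L=\min\{N,e^{\nu t/2}\}$. The output of one trajectory has mean $\Phi(\nu)$ and second moment at most $CL^2$. Its expected cost is at most $CL(1+t)$. At any time its state is an RBM with at most $CN$ hidden units in expectation.*

*Proof.* **Mean.** The map $1-W_i$ measures spin $i$ and forgets the result. So (4) generates free precession interrupted by Poisson events. Events that involve only inactive spins act on a maximally mixed state, and can be omitted because all channels are unital. Labels $Y$ that miss the active set contribute zero, because $O'_Y$ is traceless. Steps 1 and 3 divide by their sampling probabilities, so the mean is $\Phi(\nu)$. By (5), the output has modulus at most $n_t/\theta$.

**Active spins.** Condition on the site move $i$ of $X_0$. Let $p_k$ be the probability that spin $k$ is active at time $t$. Activation requires a time-ordered chain of overlapping labels from $X_0$ to $k$. Each label $X$ advances the graph distance by at most $n_X$. For small $\theta$, every spin $l$ satisfies

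$$
\sum_{X\text{ involving }l}\lambda_X\,n_X\,(2d)^{2n_X}\le\nu .
$$

A chain of $r$ events has time volume $t^r/r!$. Summing over chains therefore gives

$$
\sum_k(2d)^{2\,\mathrm{dist}(i,k)}p_k\le Ce^{\nu t}.
$$

At most $d^r$ spins lie at distance $r$ from $i$. The Minkowski and Cauchy–Schwarz inequalities give

$$
(\mathbb E\,n_t^2)^{1/2}\le\sum_k\sqrt{p_k}\le CL .\tag{7}
$$

This proves the moment bound.

**Block sizes.** The state is a product over blocks. A label event merges the blocks that it meets, and a measurement splits off one spin. We bound their sizes by percolation, as in Refs. [6, 7].

Let all Poisson clocks run, and cut each spin's world line at its measurement times. Join segments that share a label event, and join the initial segments of $X_0$. Every block lies within one resulting cluster.

Explore a cluster segment by segment. The unexplored part of a new segment extends for at most an exponential time of rate $1+\nu$ in each direction. The label events on it are Poisson, and each adds at most $n_X$ segments. The exploration is thus dominated by a branching process. Its offspring generating function $\chi$ satisfies

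$$
\chi(8)\le(1-\phi)^{-2},\qquad \phi=\max_l\sum_{X\text{ involving }l}\frac{\lambda_X(8^{n_X}-1)}{1+\nu}\le c\sqrt\theta .
$$

For small $\theta$ we have $4\chi(8)\le8$. Induction on generations gives $\mathbb E\,4^{\text{progeny}}\le8$ for a single root.

Let $m$ be the number of spins in the blocks meeting $r$ prescribed spins. Treat the spins of $X_0$ as further roots and average over $X_0$. This gives

$$
\mathbb E\,4^m\le C\,8^r .\tag{8}
$$

Lemma 1 and (8) prove the bound on hidden units.

**Operations.** Store each block as a vector, and apply its accumulated precession only when an event touches it. To draw a label, propose its size, list the candidates through a given spin, and accept with the required probability. The expected cost per proposal is bounded, since $\sum_kc^k\theta^{k/2}$ converges.

The map $\mathcal M_X$ follows by inclusion–exclusion from the dressed generators of the subsystems that retain only a subset of the moves of $X$. It and the Kraus operators of $\mathcal N_X$ cost $c^{|X|}$ operations. Likewise $O_X$ and $O'_X$ cost $c^{|X|}$.

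An event with label $X$ thus costs at most $c^{|X|}2^m$, and a measurement costs at most $c\,2^m$. Integrate these costs against the Poisson rates. By Cauchy–Schwarz and (8), the events at spin $k$ cost at most $Ct\sqrt{p_k}$ in expectation. Summing with (7), and adding steps 1 and 3, gives $CL(1+t)$. ∎

### D. Return to the Physical Rates

*Proof of the Theorem.* Restore physical units, and let $F_\zeta$ be the signal of $\mathcal L-\zeta W$. This generator is dissipative for $\operatorname{Re}\zeta\ge-R$. So $F_\zeta$ is entire in $\zeta$ and bounded by one on that half-plane.

Apply Lemma 2 with $a=R$, $b=K/\theta^2$ and $\delta=\varepsilon/4$. It expresses $F(t)$, within $\varepsilon/4$, through values $F_{\zeta_k}$ with $K/\theta^2\le\zeta_k\le2K/\theta^2$. The absolute weights sum to at most $\Sigma=\varepsilon^{-CK/R}$.

For each $\zeta_k$, construct the dressed frame. Then $F_{\zeta_k}=\Phi(0)$, evaluated at the rescaled time $\zeta_kt$. By Proposition 5(b), Lemma 2 applies again with $a=\frac14$, $b=\theta^{-2}$ and $\delta=\varepsilon/(4c\Sigma)$. The total bias is at most $\varepsilon/2$.

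In this second application $b/a$ is a constant. The combined absolute weights therefore still sum to at most $\varepsilon^{-CK/R}$, after enlarging $C$.

Every resulting node satisfies the hypothesis of Proposition 6, with $\nu\zeta_kt\le4\theta^{-4}Kt$. Draw a node with probability proportional to its absolute weight, run one trajectory, and reweight. Averaging $N_*^2\varepsilon^{-CK/R}$ such outputs makes the standard deviation at most $\varepsilon/2$. Each output costs $CN_*(1+Kt)$ in expectation. Since $K\ge R$ and $\varepsilon\le\frac12$, constant prefactors can be absorbed into the exponent. ∎

*Proof of the Corollary.* Let $t_*=R^{-1}\ln(3/\varepsilon)$. For $t>t_*$, output zero, which is accurate by (2). For $t\le t_*$, both $N_*$ and $1+Kt$ are at most $\varepsilon^{-CK/R}$, so the Theorem applies with the stated cost.

For the spectrum, put $\delta=\varepsilon/(3Rt_*)$. Draw $\lceil\delta^{-2}\rceil$ times uniformly from $[0,t_*]$, and estimate $S(t)$ at each with error $\delta$. Average the resulting values of $t_*S(t)e^{-i\omega t}$. The omitted tail, the sampling of times, and the FID estimates each contribute at most $\varepsilon/(3R)$. ∎

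The same samples serve every frequency. Because the times are random, no time grid has to resolve the bandwidth.

## V. Discussion

### A. Method Comparison and Error Budget

The table compares the available guarantees.

| Method | Relaxation required | Guarantee |
|---|---|---|
| Variational NQS [4] | None | Numerical, for connected groups of up to 7 spins |
| Cluster expansion [5] | None | Degree in $1/\varepsilon$ exponential in $t$ |
| Percolation and Markov chains [6–8] | Above a threshold | Polynomial |
| Pauli propagation [10] | Every axis, at rate at least $\gamma$ | Degree $O(1+h/\gamma)$; dephasing excluded |
| This work | Transverse only, at any rate | Degree $O(K/R)$; no dependence on shifts or $T_1\to\infty$ |

Our error consists of the two extrapolation biases and the sampling noise, all bounded above. There is no time-step, projection or optimization error. Reference [10] remains broader in other respects: it treats general local Hamiltonians, approximates the whole evolved observable, and has much smaller constants.

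The Theorem also reaches beyond the FID. With $T_1=\infty$, the correlations $\langle I_{z,j},e^{t\mathcal L}I_{z,i}\rangle$ describe transport of a conserved magnetization. They cost at most $N^3(1+Kt)\varepsilon^{-CK/R}$ operations at any time, in any spatial dimension and for arbitrary fields. To our knowledge, this is the first polynomial bound for these interacting systems under arbitrarily weak pure dephasing.

### B. Implications for Practical NMR Simulation

In the presence of transverse relaxation, the result answers the two questions from Ref. [4]. RBMs with a bounded mean hidden-unit ratio suffice to compute the spectrum of a connected network of any size. Relaxation makes the cost polynomial, and the bandwidth drops out of the operation count entirely.

Three limits should be kept in mind. The RBMs describe auxiliary trajectories, so we prove nothing about variational propagation of a single RBM. The error is measured relative to the total intensity, so resolving one proton among many requires a smaller $\varepsilon$. Finally, the proof needs a very small $\theta$, which makes $C$ large. The result establishes scaling, and we do not claim that this algorithm would outperform the solvers of Refs. [1, 3] on present molecules.

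### C. Open Questions

The ratio $K/R$ treats weakly and strongly coupled pairs alike. A smaller exponent may hold when most couplings are weak compared with their shift differences.

Our proof covers a single pulse followed by free evolution. Further pulses need not be contractions in the dressed frame, so multidimensional experiments need a new argument. Cross-correlated relaxation also lies outside Eq. (1).

## VI. Conclusions

For coupling networks of bounded degree, any positive transverse relaxation rate makes the high-temperature NMR spectrum computable to accuracy $\varepsilon$ in $\varepsilon^{-O(K/R)}$ operations, using RBM trajectories of linear size. The bound holds for any number of spins and any chemical shifts, and it requires no longitudinal relaxation. The key estimate, $\operatorname{Re}\mathcal L'\le-D/2$, shows that dephasing and flip-flops together supply enough damping to add artificial noise and then remove it by extrapolation at polynomial cost.

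## References

1. I. Kuprov, N. Wagner-Rundell and P. J. Hore, J. Magn. Reson. **189**, 241 (2007).
2. A. Karabanov *et al.*, "On the accuracy of the state space restriction approximation for spin dynamics simulations," arXiv:1104.3866.
3. K. R. Fratus *et al.*, "Can a quantum computer simulate nuclear magnetic resonance spectra better than a classical one?" arXiv:2508.06448.
4. B. C. Mummaneni and B. Xing, "Neural quantum states for nuclear magnetic resonance spectroscopy," arXiv:2608.00178.
5. D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).
6. D. Aharonov, Phys. Rev. A **62**, 062311 (2000).
7. R. Trivedi and J. I. Cirac, "Simulability transitions in continuous-time dynamics of local open quantum systems," arXiv:2110.10638.
8. H. Lóio, J. De Nardis and T. Jin, arXiv:2604.19889; "Frame-based simulation of Lindblad dynamics via continuous-time Markov chains," arXiv:2612.30780.
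9. G. Facelli *et al.*, "Fast convergence of propagation algorithms for open quantum systems," arXiv:2610.06769.
10. A. Angrisani, R. Puig, Y. Teng and Z. Holmes, "Dissipation accelerates quantum and classical simulation of open-system dynamics," arXiv:2609.40174.
11. T. Schuster, C. Yin, X. Gao and N. Y. Yao, "A polynomial-time classical algorithm for noisy quantum circuits," arXiv:2407.12768.
12. E. M. Kessler, Phys. Rev. A **86**, 012126 (2012).
13. G. Carleo and M. Troyer, Science **355**, 602 (2017).
14. N. Le Roux and Y. Bengio, Neural Comput. **20**, 1631 (2008).
15. K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); H. Singh, P. Claeys, S. Gopalakrishnan and A. Chandran, "Zero noise extrapolation of transport coefficients," arXiv:2611.05481.
16. A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).
17. M. Fiedler, Czech. Math. J. **23**, 298 (1973).
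18. Z. Cai and T. Barthel, Phys. Rev. Lett. **111**, 150403 (2013); M. V. Medvedyeva, T. Prosen and M. Žnidarič, Phys. Rev. B **93**, 094205 (2016).
19. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).
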